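# Need Inflation be Accidental?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal no-scale supergravity models reproduce Starobinsky inflation if a superpotential coupling $\lambda$ is tuned to unity. They fit the larger spectral index favored by CMB and BAO data if $\lambda$ is then detuned by about $10^{-4}$. We show that neither accident is needed. When the inflation scale is generated by a suitable $U(1)$ Higgs sector, the $D$-term makes the Higgs field follow the inflaton, and the most general superpotential allowed by the symmetries gives a plateau. The same expectation value deforms the plateau by a calculable amount, so that $n_s\simeq1-2/N_*+1.36\,A_s^{1/4}/\sqrt h$, where $h$ is a superpotential coupling in Planck units. For $h=1$ and $N_*=52$–$55$ we find $n_s=0.972$–$0.974$ and $r\simeq0.006$. The sensitivity of $n_s$ to the coupling is four orders of magnitude smaller than in the tuned models, and the sgoldstino is stabilized without extra Kähler terms. If the light towers of the Swampland Distance Conjecture are those of a decompactification limit and its $SL(2,\mathbb Z)$ images, a fraction below $2\times10^{-4}$ of the initial inflaton phases violates the Higuchi bound, whatever the volume weighting.

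## 1 Introduction

Measurements of the cosmic microwave background (CMB) favor inflaton potentials with a plateau, of which the Starobinsky model [1] is the prototype. No-scale supergravity provides simple realizations of this model [2–4], but only for a special ratio $\lambda=1$ of two superpotential couplings. Moreover, combinations of CMB data with baryon acoustic oscillation (BAO) data from DESI prefer a spectral index above the Starobinsky value [5, 6].

Antoniadis, Ellis, Ke, Nanopoulos and Olive [7] showed that $1-\lambda\sim10^{-4}$ accommodates these data. The deformation also makes the total number of $e$-folds nearly independent of the initial field value. A start that respects the Swampland Distance Conjecture [8] is then about as likely as one that does not. They noted that $\lambda$ is calculable in principle, and of order unity, in the string model of Antoniadis, Nanopoulos and Rizos (ANR) [9]. This leaves two questions open. Why is $\lambda$ so close to 1? And why is the remainder just large enough to be seen?

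Each question has been addressed separately. The first tuning is absent in $\alpha$-attractors with suitably chosen Kähler potentials [10, 11]. Their spectral index can be raised by a term that is singular at the boundary of field space, whose small coefficient is a new parameter [12]. Deformations of the tuned no-scale models have been obtained from grand unification [13] and from loops [14].

The closest precursor of our mechanism is due to Gaillard, Lyth and Murayama [15], building on [16]. They observed that expectation values fixed by a Fayet–Iliopoulos term depend on the moduli, and can cancel the moduli dependence of an $F$-term potential. The resulting potential is exactly flat, and its slope and the end of inflation must be supplied separately. The use of gauge interactions to give the sgoldstino a mass is also known [17].

Here we obtain such a cancellation from a Higgs pair with unequal modular weights and no Fayet–Iliopoulos term. The canonically normalized Higgs expectation values then grow with the inflaton, leaving a definite correction to the plateau. The main new result is that a single parameter fixes both the height of the plateau and this correction. The measured amplitude of the perturbations therefore determines the shift in $n_s$, and for a coupling of order unity the shift has the size suggested by the data.

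Section 2 recalls the slow-roll formulae and the origin of the tuning. Section 3 constructs the model, carries it over to the ANR geometry, and examines deformations. Initial conditions and the Distance Conjecture are discussed in Section 4, and we conclude in Section 5. We set $M_P=1$. All our numbers are evaluations of the analytic formulae given in the text.

## 2 Inflation basics

For a canonical inflaton $\phi$, let $\epsilon=\frac12(V'/V)^2$ and $\eta=V''/V$. At first order in slow roll, which is accurate to about $10^{-3}$ in $n_s$,

$$
n_s=1-6\epsilon_*+2\eta_*,\qquad r=16\epsilon_*,\qquad A_s=\frac{V_*}{24\pi^2\epsilon_*},\qquad N_*=\int_{\phi_{\rm end}}^{\phi_*}\frac{d\phi}{\sqrt{2\epsilon}} . \tag{2.1}
$$

A star denotes horizon exit of the pivot scale, and we define $\phi_{\rm end}$ by $\epsilon=1$. As in [7], we leave the reheating temperature free. The relation between $N_*$ and $T_{\rm RH}$ quoted there gives, for our potentials, $N_*\simeq52$ at $T_{\rm RH}=10^{10}$ GeV and $N_*\simeq56$ for instantaneous reheating.

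We use $A_s=2.1\times10^{-9}$ [18], $r<0.036$ [19], and

$$
n_s=\begin{cases}0.9743\pm0.0034 & \text{Planck + ACT + DESI [5]},\\ 0.9728\pm0.0027 & \text{Planck + ACT + SPT + DESI [6]}.\end{cases} \tag{2.2}
$$

The CMB and BAO data are in some tension with each other, and the CMB data alone give $n_s=0.9684\pm0.0030$ [6].

To see where the tuning comes from, write the no-scale model of [7] in disc coordinates:

$$
K=-3\ln\left(1-|y|^2-\tfrac13|z|^2\right),\qquad W=\sqrt3\,M\,z\,f(y),\qquad f=y-\lambda y^2 . \tag{2.3}
$$

At $z=0$,

$$
V=\frac{3M^2|f(y)|^2}{(1-|y|^2)^2}. \tag{2.4}
$$

This has a double pole on the circle $|y|=1$, so a plateau requires a zero of $f$ on that circle. Charge selection rules cannot put it there. They allow or forbid monomials, and so do not distinguish $f(y)$ from $f(sy)/s$, in which $\lambda$ is replaced by $s\lambda$.

For $y=\tanh(\phi/\sqrt6)$ we have $V\propto(1-1/u)^2(1+\delta u)^2$, where $u=e^{\sqrt{2/3}\,\phi}$ and $\delta=(1-\lambda)/(1+\lambda)$. At large $u$ and first order in $\delta$, Eq. (2.1) gives $N_*=\frac34u(1-\delta u^2/3)$ and $n_s-1=-\frac{8}{3u}(1-\delta u^2)$. Hence

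$$
n_s\simeq1-\frac2{N_*}+\frac{64}{27}N_*(1-\lambda),\qquad \left|\frac{\partial n_s}{\partial\ln\lambda}\right|\simeq130 . \tag{2.5}
$$

In addition, the sgoldstino $z$ is tachyonic on the plateau [4].

## 3 Examples

### 3.1 No-Scale Model with a Gauged $U(1)$

We add to $y$ and $z$ a Higgs pair $\Phi,A$ of a $U(1)$ gauge symmetry with coupling $g$, and a singlet $X$:

| | $y$ | $z$ | $\Phi$ | $A$ | $X$ |
|---|---|---|---|---|---|
| gauge charge | 0 | $-4$ | 1 | $-1$ | 0 |
| $R$-charge | 4/5 | 6/5 | 0 | 0 | 2 |
| modular weight | – | 1 | 1 | 0 | 2 |

The Kähler potential is

$$
K=-3\ln\Omega+|A|^2+\frac{|X|^2}{\Omega^2},\qquad \Omega=1-|y|^2-\tfrac13\left(|z|^2+|\Phi|^2\right). \tag{3.1}
$$

This is the no-scale $SU(3,1)/SU(3)\times U(1)$ geometry, with two fields of twisted type. A field $C$ of modular weight $n$ has the kinetic function $|C|^2/\Omega^n$.

A monomial containing $y^iz^jX^l$ has $R$-charge 2 only if $2i+3j+5l=5$. The only solutions are $yz$ and $X$. Gauge invariance then restricts the superpotential to $zy\Phi^4\,G(\Phi A)+X\,F(\Phi A)$. Expanding about a simple zero $\Phi A=v^2$ of $F$,

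$$
W=\sqrt3\,h\,z\,y\,\Phi^4+\kappa X(\Phi A-v^2). \tag{3.2}
$$

The omitted terms contain further powers of $\Phi A-v^2$ and do not affect the inflationary valley. The factor $\sqrt3$ appears because $\sqrt3\,y$ is canonical at the origin. A small $v$ is technically natural, since for $v=0$ opposite phase rotations of $A$ and $X$ become a symmetry. There is a supersymmetric Minkowski vacuum with $y=z=X=0$, in which the inflaton mass is approximately

$$
M\equiv hv^4 . \tag{3.3}
$$

The fields above have $\sum q=-4$ and $\sum q^3=-64$. Both anomalies are cancelled by three pairs $\psi_i,\psi_i'$ of charges $(3,-2)$ and one pair of charges $(2,-1)$. We give the members of each pair generic $R$-charges summing to 2, and weights summing to 3. Their only superpotential couplings are then $k_iA\psi_i\psi_i'$, up to functions of $\Phi A$. These make them heavy, and they stay at the origin.

**The potential.** The $R$-symmetric superpotential is linear in $z$ and $X$, so $z=X=0$ solves their equations of motion. We verify stability below. On this locus $W=0$, and

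$$
V=e^{|A|^2}\left[\frac{3h^2|y|^2|\Phi|^8}{\Omega^2}+\frac{\kappa^2|\Phi A-v^2|^2}{\Omega}\right]+\frac{g^2}{2}D^2,\qquad D=\frac{|\Phi|^2}{\Omega}-|A|^2 . \tag{3.4}
$$

The last two terms confine the Higgs fields to the valley $\Phi A=v^2$, $D=0$. With $x\equiv\Omega^{-1/2}$, the valley is

$$
|\Phi|^2=\frac{v^2}{x},\qquad a\equiv|A|^2=v^2x,\qquad |y|^2=1-\frac1{x^2}-\frac{v^2}{3x}. \tag{3.5}
$$

Thus $|\Phi|^8=v^8\Omega^2$, and the double pole cancels for all values of the couplings:

$$
V=3M^2\left(1-\frac1{x^2}-\frac{v^2}{3x}\right)e^{v^2x}. \tag{3.6}
$$

The potential increases with $x$ and does not depend on the phase $\theta$ of $y$. This phase stays constant if it starts at rest. Its fluctuations do not change the expansion history, so they do not contribute to the curvature perturbation. We restrict attention to $a\le1$, where the Higgs expectation values are sub-Planckian.

For the kinetic term, put $u_1=x|y|$ and $u_2=x|\Phi|/\sqrt3$. At fixed phases, (3.1) gives $3[(\partial u_1)^2+(\partial u_2)^2-(\partial x)^2]+(\partial|A|)^2$. On the valley $u_1^2=x^2-1-v^2x/3$ and $u_2^2=v^2x/3$, so

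$$
\left(\frac{d\phi}{dx}\right)^2=\frac{6(1+v^4/36)}{x^2-1-v^2x/3}+\frac{v^2}{x}. \tag{3.7}
$$

We will find $a\lesssim0.02$ during observable inflation. The $v$-dependent terms in (3.7) and in the bracket of (3.6) change the kinetic term and the slope by relative amounts of about $a/6$, and we drop them. The exponential must be kept, because its slope competes with that of the small term $1/x^2$. We obtain

$$
V=3\alpha M^2\tanh^2\!\chi\;\exp\left(c\,v^2\cosh\chi\right),\qquad \chi=\frac{\phi}{\sqrt{6\alpha}}, \tag{3.8}
$$

with $\alpha=c=1$. We keep $\alpha$ and $c$ general for later use. Without the exponential this is the T-model [10], which for $\alpha=1$ has the Starobinsky predictions at large $N_*$.

**The observables.** Let $x=\cosh\chi$ and $t=\sinh\chi$, and define

$$
\beta=\tfrac12c\,v^2x\,t^2,\qquad s\equiv\frac{d\ln V}{d\chi}=\frac{2(1+\beta)}{xt}. \tag{3.9}
$$

Then $\epsilon=s^2/12\alpha$ and $\eta=(s^2+s_\chi)/6\alpha$, where $s_\chi=-2(x^2+t^2)/(x^2t^2)+2\beta/t^2$. Equation (2.1) gives, at horizon exit,

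$$
n_s=1-\frac{2}{3\alpha t^2}\left[2-\beta+\frac{\beta(2+\beta)}{x^2}\right],\qquad r=\frac{16(1+\beta)^2}{3\alpha x^2t^2}, \tag{3.10}
$$

$$
M=\pi\sqrt{\frac{8A_s}{3}}\;\frac{1+\beta}{\alpha t^2}\;e^{-cv^2x/2}. \tag{3.11}
$$

The number of $e$-folds is $N_*=3\alpha\int t\,dt/(1+\beta(t))$. Replacing $\beta(t)$ by $\beta_*(t/t_*)^3$ changes this by about $\alpha\beta_*/5$, which is negligible. The lower limit contributes $-\frac32\alpha t_{\rm end}^2\simeq-0.4$ for both $\alpha=1$ and $\alpha=2/3$. Therefore

$$
N_*+0.4=\tfrac32\alpha\,t_*^2\,J(\beta_*),\qquad J(\beta)=\int_0^1\frac{2u\,du}{1+\beta u^3}=\sum_{n\ge0}\frac{2(-\beta)^n}{3n+2}. \tag{3.12}
$$

Given $N_*$ and $\beta_*$, Eq. (3.12) fixes $t_*$. Then (3.9) fixes $v^2$, (3.11) fixes $M$, and $h=M/v^4$. Table 1 lists the results.

| $N_*$ | $\beta_*$ | $t_*^2$ | $10^3v^2$ | $10^6M$ | $h$ | $n_s$ | $r$ |
|---|---|---|---|---|---|---|---|
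| 55 | 0.125 | 38.7 | 1.02 | 6.81 | 6.5 | 0.9676 | 0.0044 |
| 55 | 0.2 | 39.8 | 1.58 | 7.06 | 2.8 | 0.9696 | 0.0047 |
| 55 | 0.38 | 42.1 | 2.75 | 7.63 | **1.0** | **0.9740** | **0.0056** |
| 55 | 0.5 | 43.7 | 3.43 | 7.99 | 0.68 | 0.9767 | 0.0062 |
| 52 | 0.355 | 39.6 | 2.82 | 7.98 | **1.0** | **0.9719** | **0.0061** |

*Table 1. Predictions of the model (3.1), (3.2), normalized to the observed $A_s$.*

The reason for these values is seen at large $N_*$ and first order in $\beta_*$. There $n_s-1=-(2/N_*)(1-\frac9{10}\beta_*)$. In evaluating $\beta_*=\frac c2\sqrt{M/h}\;t_*^3$ we may use $t_*^2=2N_*/3\alpha$ and $M=\pi\sqrt{6A_s}/N_*$. The result is

$$
\boxed{\;n_s\simeq1-\frac2{N_*}+\frac{\sqrt6}{5}\,\frac{c\,(6\pi^2A_s)^{1/4}}{\alpha^{3/2}\sqrt h}\simeq1-\frac2{N_*}+\frac{0.009\,c}{\alpha^{3/2}\sqrt h}\;} \tag{3.13}
$$

The shift is of order $10^{-2}$ because $A_s^{1/4}$ is.

For $h=1$, the predictions lie within $1\sigma$ of both values in (2.2). For $N_*=55$, the whole range $0.7\lesssim h\lesssim6$ lies within $2\sigma$ of both, and $h\gtrsim1$ lies within $2\sigma$ of the CMB-only value. Near $h=1$,

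$$
\left|\frac{\partial n_s}{\partial\ln h}\right|\simeq0.006 , \tag{3.14}
$$

which is smaller than (2.5) by a factor of about $2\times10^4$.

**Stability.** For small $a$, the Higgs modes transverse to the valley have squared masses $2\kappa^2a$ and $4g^2a$. To find their displacement by the inflationary energy, rescale $\Phi$ by $e^{(\sigma+\rho)/2}$ and $A$ by $e^{(\sigma-\rho)/2}$ at fixed $y$. At leading order in $a$,

$$
\delta V=4V(\sigma+\rho)+\kappa^2a^2\sigma^2+2g^2a^2\rho^2 .
$$

Minimizing gives

$$
\frac{\delta V}{V}=-\left(\frac{12}{\kappa^2}+\frac6{g^2}\right)h^2v^4\,\frac{|y|^2}{x^2}. \tag{3.15}
$$

The valley approximation therefore requires $g,\kappa\gg hv^2\simeq3\times10^{-3}$, which also makes these modes much heavier than the Hubble rate $H$. The correction (3.15) has the same shape as the $1/x^2$ term in (3.6). For $h=1$, $g=0.05$ and $\kappa=0.3$, it changes the coefficient of that term by 2%.

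The displacement does have one important effect, which is to induce a $D$-term. Keeping all orders in $a$, the first term of (3.4) has logarithmic $\rho$-derivative $4-a/3$, and $\partial_\rho D=2a+a^2/3$. Stationarity in $\rho$ gives, at leading order in the displacement,

$$
g^2D=-\frac{12-a}{a(6+a)}\,V . \tag{3.16}
$$

Now consider the canonical fields $\hat z=z/\sqrt\Omega$ and $\hat X=X/\Omega$. Their common phase rotation is an $R$-symmetry that is unbroken on the valley. Their quadratic potential $V_2$ is thus a Hermitian form that does not mix them with other fields. They shift $D$ by $-(4-a/3)|\hat z|^2+\frac23a|\hat X|^2$.

For the $F$-terms we use the standard supergravity mass matrix (see, e.g., [20]). At $W=0$ and in an orthonormal frame it reads

$$
V_{i\bar j}=\sum_k Z_{ik}\bar Z_{\bar j\bar k}-R_{i\bar jk\bar l}\bar F^kF^{\bar l}+\delta_{ij}|F|^2-F_i\bar F_{\bar j}, \tag{3.17}
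$$

where $F_i=e^{K/2}D_iW$, $Z_{ik}=e^{K/2}D_iD_kW$, and here $|F|^2\simeq V$. We bound the contributions to $V_2$ in turn.

- The first term is a sum of squares. We keep only $k=A$, which gives $a\,|\kappa e^{a/2}\hat X+F_z\hat z|^2\ge\frac12\kappa^2a|\hat X|^2-aV|\hat z|^2$.
- The relevant curvature components come from the quartic part of $K$, which is $\frac16|\hat z|^4+\frac23|\hat z|^2|\hat X|^2$. They contribute $-\frac23|\hat z\bar F_z|^2-\frac23|\hat z\bar F_X+\hat X\bar F_z|^2\ge-\frac43V(|\hat z|^2+|\hat X|^2)$.
- The last two terms together are non-negative, by the Cauchy–Schwarz inequality.

Adding the $D$-term contribution from (3.16),

$$
V_2\ge\left(\frac{\kappa^2a}{2}-\frac83V\right)|\hat X|^2+\left[\frac{(12-a)^2}{3(6+a)}-a^2-\frac43a\right]\frac Va\,|\hat z|^2 . \tag{3.18}
$$

The square bracket decreases with $a$ and equals $24/7$ at $a=1$. Since $V\simeq3H^2$ and $\kappa^2a^2\gg V$, both eigenvalues satisfy

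$$
m^2>10H^2/a\qquad(a\le1). \tag{3.19}
$$

At horizon exit the sgoldstino mass exceeds $20H$. The fields $\psi_i,\psi_i'$ have supersymmetric squared masses of order $k_i^2a$ and supersymmetry-breaking ones of order $V/a$, so they are stable for $k_i\gg hv^2$. The $U(1)$ is broken throughout inflation, so no cosmic strings form at its end.

### 3.2 ANR Geometry

The mechanism also works with the Kähler manifolds of free-fermionic heterotic models. In [9], $y$ belongs to a twisted sector, and $z$ to the untwisted sector that does not mix with it. We place $\Phi$ and $X$ with $y$, and $A$ with $z$. The holomorphic quadratic form in the untwisted Kähler potential vanishes on $z$ and $A$ by charge conservation. At fixed dilaton, Eqs. (3.4) and (3.7) of [9] then give

$$
K=-2\ln\Omega-\ln\left(1-|z|^2-|A|^2\right),\qquad \Omega=1-|y|^2-\tfrac12\left(|\Phi|^2+|X|^2\right). \tag{3.20}
$$

We use the superpotential (3.2) with $\sqrt3$ replaced by $\sqrt2$.

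The $D$-flatness condition is now $|\Phi|^2/\Omega=|A|^2/(1-|A|^2)$. Together with $\Phi A=v^2$, it gives $|\Phi|^4=v^4\Omega/(1-|A|^2)$. Since $e^KK^{z\bar z}=\Omega^{-2}$ at $z=X=0$,

$$
V=\frac{2M^2|y|^2}{(1-|A|^2)^2},\qquad |A|^2\simeq\frac{v^2}{\sqrt\Omega}. \tag{3.21}
$$

The pole cancels again. For small $|A|$ this is (3.8) with $\alpha=2/3$ and $c=2$. The positive $D$-term contribution to the sgoldstino squared mass is again $8V/|A|^2$ at leading order, and it dominates the curvature terms, which are of order $V$.

It is convenient to write $h=(M_P/\Lambda)^3$, where $\Lambda$ is the scale suppressing the sixth-order operator. For $N_*=55$, Eqs. (3.9)–(3.12) give Table 2. The data are fitted for $\Lambda$ between about $0.23M_P$ and $0.5M_P$, which is of the order of a heterotic string scale.

| $\beta_*$ | $h$ | $\Lambda/M_P$ | $n_s$ | $r$ |
|---|---|---|---|---|
| 0.125 | 87 | 0.23 | 0.968 | 0.0029 |
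| 0.38 | 14 | 0.42 | 0.974 | 0.0038 |
| 0.5 | 9.1 | 0.48 | 0.977 | 0.0041 |

*Table 2. Predictions for the Kähler potential (3.20).*

Only the geometry is taken from string theory here. We have not derived the charges or the superpotential from a compactification.

### 3.3 Deformed Models

We now check that the tuning has not been moved to another parameter, working with the model of Section 3.1.

**Regular deformations.** In (3.2), replace $y$ by $f(y)$ and $v^2$ by $v^2j(y)$, with $f$ and $j$ holomorphic. In (3.1), replace $1-|y|^2$ by a smooth function with a simple zero on the boundary. Multiply $|z|^2$, $|\Phi|^2$ and $|A|^2$ by positive functions $Z_z$, $Z_\Phi$ and $Z_A$ of $y$ and $\bar y$. We require all these functions to be regular at the boundary, and $j$ to have no zeros.

The valley is now $\Phi A=v^2j$ and $Z_\Phi|\Phi|^2/\Omega=Z_A|A|^2\equiv a$. Hence $|\Phi|^4=v^4|j|^2\Omega Z_A/Z_\Phi$, and

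$$
V=3M^2\,\frac{|f|^2|j|^4Z_A^2}{Z_zZ_\Phi^2}\;e^{a},\qquad a=v^2|j|\sqrt{\frac{Z_AZ_\Phi}{\Omega}} . \tag{3.22}
$$

The prefactor is regular for every such deformation. In (2.4), by contrast, moving either the zero of $f$ or the boundary restores the pole.

In particular, we can break the $R$-symmetry and reinstate $f=y-\lambda y^2$. Put $w=\lambda e^{i\theta}$. At large $x$,

$$
V\simeq3M^2|1-w|^2\left(1-\frac p{x^2}\right)e^{v^2x},\qquad p=2-{\rm Re}\,\frac1{1-w}. \tag{3.23}
$$

For any complex $\lambda$ with $|\lambda|<1/2$, we have $p>0$ in every direction. The angular metric grows as $x^4$, so $d\theta/dN=O(x^{-4})$. The angle is thus frozen, and it does not affect the spectrum at leading order in $1/N_*$, as in other multi-field $\alpha$-attractors [21].

Rescaling $x$ by $\sqrt p$ shifts $\phi$ by a constant and returns (3.23) to the undeformed form, with

$$
h_{\rm eff}=h\,\frac{|1-w|}{p}=h\,\frac{2|1-w|^3}{3|1-w|^2-1+|w|^2}. \tag{3.24}
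$$

For all $|\lambda|\le1/4$ and all $\theta$, the ratio $h_{\rm eff}/h$ lies between 0.96 and 1.13. At this order in $1/N_*$, and for $h\simeq1$, the corresponding change in $n_s$ is below $10^{-3}$.

**Higher powers of the Higgs field.** If $|A|^2$ in (3.1) is replaced by a function $\mathcal K(|A|^2)$, the same calculation gives $V=3M^2|y|^2e^{\mathcal K}\mathcal K'^2$. For $\mathcal K=|A|^2+\xi|A|^4$, this is (3.8) with $c=1+4\xi$. For $c>0$, the values of $n_s$ and $r$ in Table 1 then apply with $h$ replaced by $h/c^2$.

The scaling of the shift with $A_s^{1/4}$ is therefore general, but its coefficient depends on quartic terms in $K$. It is positive unless $\xi\le-1/4$. In particular, it is positive if the field space of $A$ is flat or negatively curved.

**Radiative corrections.** A singular term such as $|A|^2/\Omega$ in $K$ would spoil the cancellation. It is forbidden by the $SU(1,1)$ isometry under which

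$$
y\to\frac{\mu_1y+\mu_2}{\bar\mu_2y+\bar\mu_1},\qquad C\to(\bar\mu_2y+\bar\mu_1)^{-n}C,\qquad |\mu_1|^2-|\mu_2|^2=1, \tag{3.25}
$$

for each field $C$ of weight $n$. This symmetry is respected by the gauge interaction, and by the couplings $X\Phi A$ and $A\psi_i\psi_i'$, which have weight 3.

Only two terms break it. After canonical normalization, the term $\kappa v^2X$ has strength $\kappa v^2x=\kappa a$, and the term $hzy\Phi^4$ has strength of order $h/x^2$. With a regulator that respects (3.25), loop corrections depend on $x$ only through $a$ and $h/x^2$. Powers of these quantities give loop-suppressed corrections of the types already considered.

The remaining effect is the logarithmic running of the factors $Z_i$ down to the Higgs threshold $\mu\propto\sqrt a\propto\sqrt x$. We have $d\ln Z_i/d\ln\mu=-2\gamma_i$, with the standard one-loop anomalous dimensions [22]

$$
16\pi^2\gamma_z=-32g^2,\qquad 16\pi^2\gamma_\Phi=\kappa^2-2g^2,\qquad 16\pi^2\gamma_A=\kappa^2+\sum_ik_i^2-2g^2 .
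$$

By (3.22), the potential acquires a factor $x^\gamma$ at leading-logarithmic order, where

$$
\gamma=\gamma_z+2\gamma_\Phi-2\gamma_A=-\frac{16g^2+\sum_ik_i^2}{8\pi^2}. \tag{3.26}
$$

For small $\beta$ and large $x$, this changes the number of $e$-folds to $\frac32x^2(1-\gamma x^2/4)$, while $n_s-1=-4/3x^2$ is unchanged at fixed $x$. Thus $\delta n_s\simeq\gamma/3$, which is at most about $10^{-3}$ in magnitude for $g,k_i\lesssim0.1$.

The conditions on the remaining couplings are therefore the inequalities

$$
hv^2\ll g,\,k_i\lesssim0.1,\qquad hv^2\ll\kappa\lesssim1 . \tag{3.27}
$$

No cancellation between couplings is needed. As in other plateau models, any direct inflaton coupling added for reheating must be weak enough to leave the potential intact.

## 4 Swampland Distance Conjecture

The Distance Conjecture predicts a tower of light states at large distances in field space [8]. Its mass scale $Q$ must satisfy the Higuchi bound $Q^2\ge2H^2$ [23], which restricts inflationary field ranges [24, 25]. Following [7], we identify $2T=(1+y)/(1-y)$ with a geometric modulus, and take $Q\simeq g_s/(T+\bar T)$ with $g_s\simeq0.2$. Along the positive real $y$ axis, this requires $\phi\lesssim12$. As in [7], we consider homogeneous fields starting from rest, and neglect the back-reaction of the tower on the effective action. Numbers refer to the model of Section 3.1 with $h=1$ and $N_*=55$.

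We first compute the duration of inflation. For large $x$, Eqs. (3.6) and (3.7) give $dN=3x(1+v^2x/6)\,dx/(1+v^2x^3/2)$. For an initial value with $v^2x_0^3\gg1$,

$$
N_{\rm tot}\simeq\frac{2\pi}{\sqrt3}\left(\frac2{v^2}\right)^{2/3}-\frac6{v^2x_0}+\frac13\ln\frac{v^2x_0^3}{2}. \tag{4.1}
$$

This gives $N_{\rm tot}\simeq260$ at $\phi_0=12$, and $N_{\rm tot}\simeq290$ at $a=1$, where $\phi_0\simeq16$. The levelling off found in [7] thus occurs here too, at a value set by $A_s$ and $h$.

There is a further difference. In the tuned models the plateau exists only in the direction $\theta=0$, which points straight at the decompactification limit. In our model it exists in every direction, and we now show that very few directions lead to a light tower.

We assume that the light towers are the Kaluza–Klein tower and all its images under $SL(2,\mathbb Z)$ acting on $\tau=2iT$. The images must be included, because a small torus has light winding states. They are labelled by coprime integers $(m,n)$, up to an overall sign. With $\nu=n+im$,

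$$
\frac{g_s}{Q_\nu}=\frac{{\rm Im}\,\tau}{|m\tau+n|^2}=\frac{1-|y|^2}{|\nu-\bar\nu y|^2}=\frac{1}{|\nu|^2\left(\cosh d-\sinh d\,\cos\vartheta_\nu\right)}, \tag{4.2}
$$

where $|y|=\tanh(d/2)$ and $\vartheta_\nu=\theta-2\arg\nu$.

Consider a trajectory that starts from rest anywhere on the valley with $a\le1$. Its energy density decreases, so $H^2\le eM^2$ throughout. By (3.5), $1-|y|^2\ge\frac43v^4$, and hence $e^d\le4/(1-|y|^2)\le3/v^4$. The phase is constant until the small oscillations after inflation, during which no tower is light.

The Higuchi bound can fail only if, for some $\nu$,

$$
\frac{g_s}{Q_\nu}>\mathcal H\equiv\frac{g_s}{\sqrt{2e}\,M}\simeq1.12\times10^4 . \tag{4.3}
$$

The bracket in (4.2) is at least $e^{-d}$ and at least $|\sin\vartheta_\nu|$. It is also at least 1 when $\cos\vartheta_\nu\le0$. Condition (4.3) therefore requires

$$
|\nu|^2<\frac{3}{v^4\mathcal H}<36,\qquad \cos\vartheta_\nu>0,\qquad |\sin\vartheta_\nu|<\frac1{|\nu|^2\mathcal H}. \tag{4.4}
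$$

The allowed values are $|\nu|^2=1,2$, each occurring twice, and $5,10,13,17,25,26,29,34$, each occurring four times. They give $\sum|\nu|^{-2}=5.31$. Adding the corresponding angular intervals, the fraction of phases for which the bound fails at any time is

$$
P\le\frac1\pi\sum_\nu\arcsin\frac1{|\nu|^2\mathcal H}\simeq1.5\times10^{-4}. \tag{4.5}
$$

This bound holds for every $\phi_0$ in the range considered, and $N_{\rm tot}$ does not depend on $\theta$. For a uniformly distributed phase, it therefore holds for any distribution of $\phi_0$ and any weighting by the expansion, including the volume weight $e^{3N_{\rm tot}}$. The corresponding probability estimated in [7] is of order unity.

Sufficient inflation is also generic. The invariant area of the disc inside radius $|y|$ is proportional to $|y|^2/(1-|y|^2)$. This is about 42 at horizon exit and about $10^5$ at $a=1$. With this measure, more than 99.9% of the initial positions on the valley both give at least $N_*$ $e$-folds and respect the Higuchi bound.

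The bound (4.5) depends on the assumed duality structure of the towers. Suppose instead that the conjecture is read as requiring $\phi_0\lesssim12$ in every direction. The model still allows up to about 260 $e$-folds, but on that reading it does not improve on the probability estimate of [7], whose potential barrier is steeper.

## 5 Conclusions

The no-scale models studied in [7] need two accidents. The superpotential must vanish very close to the boundary of field space, and it must miss the boundary by the right amount. We have shown that one Higgs sector removes both.

On its $D$-flat valley, the Higgs field cancels the pole of the potential for all values of the couplings, and the cancellation survives regular deformations of $K$ and $W$. What remains is controlled by the expectation value that also sets the inflation scale. This gives the relation (3.13) between the tilt and the amplitude of the spectrum. For a unit coupling, the no-scale model predicts $n_s=0.972$–$0.974$ and $r\simeq0.006$. The same $D$-term stabilizes the sgoldstino. Because the plateau extends in every direction, almost all trajectories also avoid the decompactification limit and its dual images.

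The inputs are a discrete choice of charges and modular weights, one technically natural small scale $v\simeq0.05M_P$, and the inequalities (3.27). The size of the shift in $n_s$ follows from $A_s$, while its precise coefficient depends on $h$ and on the curvature of the Higgs field space. The construction is an effective supergravity theory. The mechanism operates in the ANR geometry, but finding the required charges and couplings in an explicit string vacuum remains open.

The model can be tested through the correlation between $n_s$ and $r$ in Table 1. If the higher value of $n_s$ is confirmed, the no-scale version predicts a tensor amplitude about 50% above that of the undeformed plateau.

## References

[1] A. A. Starobinsky, Phys. Lett. B 91 (1980) 99.

[2] S. Cecotti, Phys. Lett. B 190 (1987) 86.

[3] J. Ellis, D. V. Nanopoulos and K. A. Olive, *No-Scale Supergravity Realization of the Starobinsky Model of Inflation*, arXiv:1305.1247.

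[4] J. Ellis, D. V. Nanopoulos and K. A. Olive, *Starobinsky-like Inflationary Models as Avatars of No-Scale Supergravity*, arXiv:1307.3537.

[5] T. Louis et al. (ACT), arXiv:2503.14452.

[6] E. Camphuis et al. (SPT-3G), arXiv:2506.20707.

[7] I. Antoniadis, J. Ellis, W. Ke, D. V. Nanopoulos and K. A. Olive, *How Accidental was Inflation?*, arXiv:2504.12283.

[8] H. Ooguri and C. Vafa, *On the Geometry of the String Landscape and the Swampland*, hep-th/0605264.

[9] I. Antoniadis, D. V. Nanopoulos and J. Rizos, *Cosmology of the string derived flipped SU(5)*, arXiv:2011.09396.

[10] R. Kallosh, A. Linde and D. Roest, *Superconformal Inflationary α-Attractors*, arXiv:1311.0472.

[11] C. Pallis, *Formulating E- & T-Model Inflation in Supergravity*, arXiv:2209.08325.

[12] R. Kallosh and A. Linde, *Singular α-attractors*, arXiv:2512.02969.

[13] J. Ellis et al., *Deformations of Starobinsky Inflation in No-Scale SU(5) and SO(10) GUTs*, arXiv:2508.13279.

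[14] J. Ellis, T. Gherghetta, K. Kaneta, W. Ke and K. A. Olive, *Radiative Corrections in Supergravity Models of Inflation*, arXiv:2603.02389.

[15] M. K. Gaillard, D. H. Lyth and H. Murayama, *Inflation and flat directions in modular invariant superstring effective theories*, hep-th/9806157.

[16] E. J. Copeland, A. R. Liddle, D. H. Lyth, E. D. Stewart and D. Wands, astro-ph/9401011; E. D. Stewart, hep-ph/9405389.

[17] E. Dudas, L. Heurtier, C. Wieck and M. W. Winkler, *UV Corrections in Sgoldstino-less Inflation*, arXiv:1601.03397.

[18] Planck Collaboration, arXiv:1807.06209.

[19] BICEP/Keck Collaboration, arXiv:2110.00483.

[20] F. Denef and M. R. Douglas, *Distributions of nonsupersymmetric flux vacua*, hep-th/0411183.

[21] A. Achúcarro, R. Kallosh, A. Linde, D.-G. Wang and Y. Welling, *Universality of multi-field α-attractors*, arXiv:1711.09478.

[22] S. P. Martin, *A Supersymmetry Primer*, hep-ph/9709356.

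[23] A. Higuchi, Nucl. Phys. B 282 (1987) 397.

[24] M. Scalisi and I. Valenzuela, *Swampland Distance Conjecture, Inflation and α-attractors*, arXiv:1812.07558.

[25] L. A. Anchordoqui, I. Antoniadis and A. Bedroya, *Distance-Higuchi Bounds on Inflationary Field Ranges and Lifetimes*, arXiv:2608.11086.
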